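\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\defn}[1]{\emph{#1}}

\title{Multiassociahedra: polytopal realizations that must break symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We realize the complex of $4$-triangulations of the $12$-gon as the boundary of a convex polytope. No multiassociahedron $\Delta_{n,k}$ with $k\ge4$ and $n\ge 2k+4$ was previously known to be polytopal. Our realization is not invariant under the rotation of the polygon, and we show that this is unavoidable: $\Delta_{n,k}$ has no rotation invariant realization when $k\ge4$ and $n$ is a multiple of $2k+4$. For $n=2k+4$, that is, for the multi-cluster complexes of type $D_3=A_3$, such a realization exists exactly when $k\le3$. It follows that the realization space of $\Delta_{12,4}$ is nonempty but not contractible. The same holds for infinitely many subword complexes. All proofs can be checked by hand.
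\end{abstract}

\maketitle

A \defn{$(k+1)$-crossing} of a convex $n$-gon is a set of $k+1$ pairwise crossing diagonals. A diagonal belongs to some $(k+1)$-crossing when it leaves at least $k$ vertices on each side, and it is then called \defn{relevant}. The \defn{multiassociahedron} $\Delta_{n,k}$ is the simplicial complex of sets of relevant diagonals without $(k+1)$-crossing. J.~Jonsson proved that it is a sphere of dimension $k(n-2k-1)-1$ and asked whether it is the boundary of a polytope~\cite{Jonsson}. For $k=1$ this polytope is the polar of the associahedron.

Multiassociahedra are subword complexes~\cite{PilaudPocchiola, Stump}, so this is a case of the question of A.~Knutson and E.~Miller on the polytopality of spherical subword complexes~\cite{KnutsonMiller}. They are the type $A$ members of the family of multi-cluster complexes of C.~Ceballos, J.-P.~Labb\'e and C.~Stump~\cite{CLS}. In particular, $\Delta_{2k+4,k}$ is the $k$th multi-cluster complex of type $D_3=A_3$.

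Few cases of the question are settled in the literature. For $n\le 2k+3$ one finds simplices and cyclic polytopes~\cite{PilaudSantos}. J.~Bokowski and V.~Pilaud realized $\Delta_{8,2}$~\cite{BokowskiPilaud}, and L.~Crespo Ruiz and F.~Santos realized $\Delta_{9,2}$, $\Delta_{10,2}$ and $\Delta_{10,3}$ with rigidity theory and a computer search~\cite{CrespoSantos}. N.~Bergeron, C.~Ceballos and J.-P.~Labb\'e realized every $\Delta_{2k+4,k}$ as a complete fan, leaving polytopality open~\cite{BCL}. Double root free subword complexes were recently shown to be polytopal~\cite{BGS, Li}, but this class excludes $\Delta_{n,k}$ for $k\ge2$ and $n\ge 2k+2$.

Symmetry is a natural guide in this problem. The secondary polytope of the regular polygon is an associahedron with dihedral symmetry, and the realizations of~\cite{BokowskiPilaud} were found by imposing that symmetry. C.~Ceballos and V.~Pilaud obtain type $D$ associahedra from the centrally symmetric vertices of a pseudotriangulation polytope~\cite[Section~4]{CeballosPilaud}. We call a polytopal realization of $\Delta_{n,k}$ \defn{symmetric} if the rotation of the polygon by one step is induced by an affine automorphism of the polytope.

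The \defn{realization space} of a sphere is the set of its labeled polytopal realizations up to affine transformations. C.~Ceballos and G.~M.~Ziegler asked whether the realization space of the associahedron is contractible~\cite{CeballosZiegler}. We show that multiassociahedra behave badly in both respects.

\begin{theorem}
\label{thm:main}
\leavevmode
\begin{enumerate}[(i)]
\item The multiassociahedron $\Delta_{12,4}$ is the boundary complex of a $12$-dimensional polytope.
\item The multiassociahedron $\Delta_{2k+4,k}$ has a symmetric realization if and only if $k\le3$. If $k\ge4$ and $2k+4$ divides $n$, then $\Delta_{n,k}$ has no symmetric realization.
\item The realization space of $\Delta_{12,4}$ is not contractible. It does not even have the rational homology of a point.
\end{enumerate}
\end{theorem}

The proof takes five sections:
\begin{enumerate}[1.]
\item Polytopality is translated into one sign pattern for each $(k+1)$-crossing.
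\item Trigonometric polynomials of degree two give all these patterns for $\Delta_{10,3}$, and all but twelve for $\Delta_{12,4}$.
\item An explicit perturbation gives the twelve missing patterns, at second order.
\item Trigonometric polynomials of degree two are the only symmetric candidates, and they fail for all $k\ge4$.
\item A fixed point argument turns this failure into homology of the realization space.
\end{enumerate}
We do not decide the polytopality of $\Delta_{n,k}$ in general, nor the question of~\cite{CeballosZiegler} for $k=1$.

\section{Sign patterns}
\label{sec:signs}

We use Gale duality~\cite[Lecture~6]{Ziegler}, as was done for fans in~\cite{BCL}. The following form of it involves only the minimal non-faces, so that no facet has to be inspected.

\begin{lemma}
\label{lem:criterion}
Let $\Delta$ be a simplicial $(d-1)$-sphere with vertex set $V$.
\begin{enumerate}[(a)]
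\item Assume that $\Delta$ is the boundary of a polytope, and let $L\subset\R^V$ be the space of affine dependencies of its vertices. The positive support of a nonzero vector of $L$ is a non-face. For every minimal non-face $C$, some vector of $L$ is positive on $C$ and negative on $V\smallsetminus C$.
\item Let $(g_v)_{v\in V}$ be vectors that positively span a space of dimension $|V|-d-1$. Assume that for every minimal non-face $C$, some linear form is negative on $g_v$ for all $v\notin C$. Then $\Delta$ is the boundary of the polar of the polytope
\[
P=\Big\{x\in\R_{\ge0}^V \;\Big|\; \sum_v x_vg_v=0,\ \sum_v x_v=1\Big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A face does not meet the convex hull of the remaining vertices, which gives the first claim. The barycenter of a non-face $C$ is an interior point, hence a strictly positive convex combination of all vertices. The difference of these two expressions is a nonzero dependency which is negative outside $C$. Its positive support is a non-face contained in $C$, so it equals $C$ if $C$ is minimal.

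(b) The polytope $P$ contains a strictly positive point, so it has dimension $d$. No $x\in P$ vanishes on a minimal non-face, since the corresponding linear form would be negative on $\sum x_vg_v$. Thus the zero set of every $x\in P$ is a face of $\Delta$. A vertex of $P$ has at least $d$ zeros, so its zero set is a facet of $\Delta$, and $P$ is simple. The $d$ edges at this vertex lead to the $d$ adjacent facets of $\Delta$. As the facet graph of a sphere is connected, all facets of $\Delta$ occur.
\end{proof}

Now set $m=k+2$ and $\delta=\pi/m$, and consider a regular $2m$-gon. Its relevant diagonals are the $m$ diameters and the $2m$ \defn{short} diagonals $[j,j+m-1]$. Let $s_\theta$ be the short diagonal whose midpoint has direction $\theta\in\R/2\pi\Z$, and let $d_\theta$ be the diameter orthogonal to the direction $\theta\in\R/\pi\Z$. We place the polygon so that the \defn{$s$-angles} form $\delta\Z$. The \defn{$d$-angles} then form $\delta/2+\delta\Z$. The rotation adds $\delta$ to all angles. Here $|V|=3m$ and $d=3m-6$, so that $|V|-d-1=5$.

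A $(k+1)$-crossing uses all but two vertices $a,b$ of the polygon, and is determined by them. If $0<b-a\le m$, it consists of the diameters $[j,j+m]$ for $a<j<b$ and of the short diagonals $[j,j+m-1]$ for $b<j\le a+m$. In terms of angles, the $(k+1)$-crossings are therefore the sets
\[
C(t,p)=\{s_\theta \mid -u<\theta-t<u\}\cup\{d_\theta \mid u<\theta-t<\pi-u\},\qquad u=p\delta/2,
\]
where $0\le p\le m-1$ and $t+u$ is a $d$-angle. The set $C(t,p)$ has $p$ consecutive short diagonals and $m-1-p$ consecutive diameters.

\section{A symmetric configuration}
\label{sec:symmetric}

Fix $K=1.05$, and attach to the diagonals the following vectors of $\R\times\C^2\simeq\R^5$:
\begin{equation}
\label{eq:gale}
g(s_\theta)=(-1,\ e^{i\theta},\ e^{2i\theta}),\qquad g(d_\theta)=(K,\ 0,\ -e^{2i\theta}).
\end{equation}
They span $\R^5$ and satisfy $K\sum g(s_\theta)+2\sum g(d_\theta)=0$, so they span it positively. For $a,c\in\R$, the linear form
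\[
(z_0,z_1,z_2)\longmapsto cz_0+a\re(e^{-it}z_1)+\re(e^{-2it}z_2)
\]
takes on $g(s_{t+\theta})$ and $g(d_{t+\theta})$ the respective values
\[
\varphi(\theta)=-c+a\cos\theta+\cos2\theta,\qquad \psi(\theta)=Kc-\cos2\theta.
\]
Both functions are even. The first is a convex function of $\cos\theta$, and the second increases on $[0,\pi/2]$. Let $\theta_*=\pi$ if $p$ is odd and $\theta_*=\pi-\delta/2$ if $p$ is even, so that $t\pm\theta_*$ are the $s$-angles farthest from $t$. The form is positive on $C(t,p)$ and negative on all other diagonals as soon as
\[
\varphi(u-\delta/2)>0,\quad \varphi(u+\delta/2)<0,\quad \varphi(\theta_*)<0,\quad \psi(u)<0,\quad \psi(u+\delta)>0.
\]
The first condition is omitted for $p=0$, and the last one for $p=m-1$. The table gives exact choices of $c$ and $a$, and the five values rounded to two decimals. Its zeros are exact.

\[
\renewcommand{\arraystretch}{1.1}
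\begin{array}{|c|c||r|r||r|r|r|r|r|}
\hline
m&p&c&a&\varphi(u-\frac\delta2)&\varphi(u+\frac\delta2)&\varphi(\theta_*)&\psi(u)&\psi(u+\delta)\\
\hline
5&0&0.9&0&&-0.09&-0.09&-0.06&0.64\\
5&1&0.75&0.3&0.55&-0.20&-0.05&-0.02&1.10\\
5&2&0.25&0.75&1.27&-0.12&-0.15&-0.05&1.07\\
5&3&-0.3&1.4&1.74&-0.08&-0.10&-0.01&0.69\\
5&4&-0.9&2&1.77&-0.10&-0.19&-0.14&\\
\hline
6&0&0.9&0&&-0.03&-0.03&-0.06&0.45\\
6&1&0.8&0.25&0.45&-0.08&-0.05&-0.03&0.84\\
6&2&0.45&0.5&0.90&-0.10&-0.07&-0.03&0.97\\
6&3&0&1&1.37&0&0&0&0.87\\
6&4&-0.48&1.42&1.48&-0.02&-0.03&-0.004^{\,\dagger}&0.50\\
6&5&-0.9&2&1.40&-0.10&-0.10&-0.08&\\
\hline
\end{array}
\]
\centerline{\small ${}^\dagger$ Exact value.}
\medskip

\begin{proposition}
\label{prop:small}
For $k\le3$, the complex $\Delta_{2k+4,k}$ has a symmetric realization.
\end{proposition}

\begin{proof}
For $k=1$ take the polar of the secondary polytope of the regular hexagon, and for $k=2$ see~\cite{BokowskiPilaud}. For $k=3$, the rows with $m=5$ show that Lemma~\ref{lem:criterion}\,(b) applies. The rotation permutes the vectors~\eqref{eq:gale} by a linear map, so it preserves $P$, and also the polar of $P$ with respect to its barycenter.
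\end{proof}

This recovers without a computer the polytopality of $\Delta_{10,3}$, due to~\cite{CrespoSantos}. For $m=6$, only the twelve crossings $C(t,3)$ with $t\in\frac\pi6\Z$ are left. Their linear forms
\[
f_t=\re(e^{-it}z_1)+\re(e^{-2it}z_2)
\]
give $\varphi(\theta)=(2\cos\theta-1)(\cos\theta+1)$ and $\psi(\theta)=-\cos2\theta$. Hence $f_t$ vanishes on the five diagonals of
\[
Z_t=\{s_{t+\pi/3},\ s_{t+\pi},\ s_{t-\pi/3},\ d_{t+\pi/4},\ d_{t-\pi/4}\},
\]
and it has the required strict sign on the other thirteen.

\section{The polytope}
\label{sec:polytope}

Let $m=6$. We perturb~\eqref{eq:gale} into
\begin{align*}
g_\eps(s_\theta)&=\big(-1,\ \ e^{i\theta}-i\eps\cos6\theta,\ \ e^{2i\theta}+\eps^2\big), && \theta\in\tfrac\pi6\Z,\\
g_\eps(d_\theta)&=\big(K,\ \ \eps\sin6\theta+iK\eps e^{-4i\theta},\ \ -e^{2i\theta}\big), && \theta\in\tfrac\pi{12}+\tfrac\pi6\Z.
\end{align*}
The next statement proves Theorem~\ref{thm:main}\,(i).

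\begin{proposition}
\label{prop:polytope}
For all sufficiently small $\eps>0$, the $18$ vectors $g_\eps$ satisfy the hypotheses of Lemma~\ref{lem:criterion}\,(b) for $\Delta_{12,4}$.
\end{proposition}

\begin{proof}
Positive spanning and the strict inequalities of Section~\ref{sec:symmetric} are open conditions. It is thus enough to find, for each $t\in\frac\pi6\Z$, a linear form that is negative on $g_\eps(Z_t)$ and tends to $f_t$ as $\eps\to0$. Set $\sigma=e^{6it}\in\{1,-1\}$ and
\[
F(z_1,z_2)=\re\big((e^{-it}-i\eps\sigma)z_1\big)+\re\big((e^{-2it}+i\eps e^{3it})z_2\big).
\]
We evaluate $F$ on the last two coordinates of the five vectors.

(1) Let $s_\theta\in Z_t$. Then $3\theta\equiv3t+\pi$ modulo $2\pi$, so $\cos6\theta=\sigma$ and $\sin(3t+2\theta)=\sigma\sin\theta$. Hence
\[
F(e^{i\theta},e^{2i\theta})=\cos(\theta-t)+\cos2(\theta-t)+\eps\big(\sigma\sin\theta-\sin(3t+2\theta)\big)=0.
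\]
Therefore $F$ takes the same value $\alpha=F(-i\eps\sigma,\eps^2)$ on the three short diagonals of $Z_t$.

(2) Let $\theta=t\pm\pi/4$. Then $(\eps\sin6\theta,-e^{2i\theta})=\mp(\eps\sigma,ie^{2it})$, and
\[
F(\eps\sigma,ie^{2it})=\eps\sigma\cos t-\eps\cos5t=0.
\]
Since $e^{-4i\theta}=-e^{-4it}$, the form $F$ takes the same value $K\beta$ on the two diameters of $Z_t$, where $\beta=F(-i\eps e^{-4it},0)$.

(3) We have
\[
(e^{-it}-i\eps\sigma)\cdot(-i\eps)(\sigma+e^{-4it})=-2i\eps\cos5t-\eps^2(1+e^{2it}).
\]
The term of order one is purely imaginary, and we get
\[
\alpha+\beta=-\eps^2(1+\cos2t)+\eps^2(\cos2t-\eps\sin3t)=-\eps^2(1+\eps\sin3t)<0.
\]

The linear form $\frac{\alpha-\beta}2z_0+F(z_1,z_2)$ thus equals $(\alpha+\beta)/2$ on the short diagonals of $Z_t$ and $K(\alpha+\beta)/2$ on its diameters. Both values are negative. The form tends to $f_t$, because $\alpha$ and $\beta$ tend to $0$.
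\end{proof}

\section{Obstruction to symmetry}
\label{sec:obstruction}

We write a vector of $\R^V$ as a pair $(\varphi,\psi)$ of functions on the $s$-angles and on the $d$-angles. We first show that symmetry leaves almost no freedom beyond~\eqref{eq:gale}.

\begin{lemma}
\label{lem:fourier}
Let $m\ge6$, and let $L$ be the space of affine dependencies of a symmetric realization of $\Delta_{2m,m-2}$. There are $K>0$ and $\zeta\in\C$ with $|\zeta|=1$ such that, after multiplying all $\psi$ by one positive constant, $L$ consists of the pairs
\[
\varphi(\theta)=-c+\re(ae^{i\theta})+\re(be^{2i\theta}),\qquad \psi(\theta)=Kc-\re(\zeta be^{2i\theta}),
\]
with $c\in\R$ and $a,b\in\C$.
\end{lemma}

\begin{proof}
The space $L$ has dimension $5$ and is invariant under the rotation. It therefore splits as $L_0\oplus\dots\oplus L_m$, where both members of a pair in $L_j$ have the form $\re(Ae^{ij\theta})$ with $A\in\C$. For odd $j$ we have $\psi=0$, since $\psi$ has period $\pi$.

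Consider a nonzero vector of $L_j$ with $j\ge1$. A sinusoid of frequency $j$, sampled with step $\delta$, advances by the phase $j\delta\le\pi$ at each step. It cannot jump over a half-period where it is nonpositive. So if it is positive at $\ell$ consecutive samples, then $(\ell-1)j<m$. By Lemma~\ref{lem:criterion}\,(a), our vector is positive on some $C(t,p)$. Adding the inequalities for $\ell=p$ and $\ell=m-1-p$ gives $(m-3)j<2m$, whence $j\le3$. If moreover $\varphi=0$ or $\psi=0$, then one of the two runs has length $m-1$, so $(m-2)j<m$ and $j=1$.

It follows that $L_j=0$ for $j\ge3$, that $\dim L_1\le2$, and that both projections to $\varphi$ and to $\psi$ are injective on $L_2$, so $\dim L_2\le2$. The entries of a dependency sum to zero, so $L_0$ lies in the line spanned by the constant pair $(-1,2)$. These bounds add up to $5$, so all are attained. Finally, $L_2$ is the graph of a linear isomorphism of $\C$ that commutes with multiplication by $e^{2i\delta}\notin\R$. Such a map is multiplication by a nonzero complex number, whose modulus we scale to $1$.
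\end{proof}

\begin{proposition}
\label{prop:obstruction}
For $k\ge4$, the complex $\Delta_{2k+4,k}$ has no symmetric realization.
\end{proposition}

\begin{proof}
Assume that it has one, and use the notation of Lemma~\ref{lem:fourier}. By Lemma~\ref{lem:criterion}\,(a), each crossing has a pair $(\varphi,\psi)\in L$ that is positive on it and negative elsewhere.

(1) Take such a pair for a crossing $C(t,0)$. Since $\varphi(\theta)+\varphi(\theta+\pi)<0$ for all $s$-angles, and the angles $2\theta$ have spacing $2\delta$, we get $c>|b|\cos\delta$. Since $\psi$ is negative somewhere, $Kc<|b|$. Hence
\begin{equation}
\label{eq:K}
1/K>\cos\delta.
\end{equation}

(2) Now take such a pair for a crossing $C(t,p)$ with $p=\lceil m/2\rceil$, so that $u\ge\pi/4$. We measure angles from $t$, which only changes the arguments of $a$ and $b$. As a function on $\R/\pi\Z$, the sinusoid $\psi$ is nonnegative on a single closed arc. This arc meets $(u,\pi-u)$ and avoids $\pm u$. The complementary arc therefore has half-length $w$ with $u<w<\pi/2$, and
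\begin{equation}
\label{eq:c}
Kc=|b|\cos2w<|b|\cos2u\le0.
\end{equation}

(3) The even part of $\varphi$ is $Q(\cos\theta)$, where $Q(X)=b'(2X^2-1)+a'X-c$ with $a'=\re a$ and $b'=\re b$. Let $x=\cos(u+\delta/2)>0$, and let $y=-\cos\theta$ for an $s$-angle $\theta\in[\pi/2,\pi]$. The four diagonals $s_{\pm(u+\delta/2)}$ and $s_{\pm\theta}$ lie outside the crossing, so $Q(x)<0$ and $Q(-y)<0$. Since
\[
yQ(x)+xQ(-y)=(x+y)\big(b'(2xy-1)-c\big),
\]
we obtain
\begin{equation}
\label{eq:b}
b'(2xy-1)<c<0.
\end{equation}
The smallest choice of $y$ is less than $\sin\delta\le1/2$, which shows that $b'>0$.

(4) From now on take the largest $y$, namely $y=1$ for odd $p$ and $y=\cos(\delta/2)$ for even $p$. By~\eqref{eq:b} we must have $2xy<1$. However:
\begin{itemize}
\item for $m=6$ and $m=9$, we have $x=1/2$ and $y=1$;
\item for $m=8$, we have $2xy=2\cos\frac{5\pi}{16}\cos\frac{\pi}{16}>1.08$;
\item for $m\ge10$, we have $u+\frac\delta2\le\frac\pi4+\frac{3\pi}{4m}$, so $2xy\ge2\cos\frac{13\pi}{40}\cos\frac\pi{20}>1.03$.
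\end{itemize}
Only $m=7$ remains. There $2xy=2\cos\frac{5\pi}{14}\cos\frac\pi{14}>0.84$, so~\eqref{eq:b} gives $c>-0.16\,|b|$. But~\eqref{eq:K} and~\eqref{eq:c} give $c<|b|\cos\frac{4\pi}7\cos\frac\pi7<-0.2\,|b|$, a contradiction.
\end{proof}

It is well known that $\Delta_{n',k}$ is a link in $\Delta_{n,k}$ for $n'\le n$, see for instance~\cite{CrespoSantos}. To transfer the obstruction we need the link of an invariant face. The next statement provides it, and completes the proof of Theorem~\ref{thm:main}\,(ii).

\begin{proposition}
\label{prop:link}
Let $n=qn'$ with $n'\ge2k+2$. If $\Delta_{n,k}$ has a symmetric realization, so does $\Delta_{n',k}$.
\end{proposition}

\begin{proof}
Call a vertex of the $n$-gon \defn{special} if its label is a multiple of $q$. Consider the pairs $(v,w)$ of vertices where
\begin{itemize}
\item either $w$ is one of the first $k$ special vertices after $v$,
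\item or $w$ is not special and $v$ is one of the $k$ vertices preceding $w$.
\end{itemize}
There are $kn+k(n-n')$ such pairs. They define distinct segments, as the arc $(v,w]$ always contains at most $k<n'/2$ special vertices. These segments include all $kn$ non-relevant ones, and every segment of the second kind is non-relevant. The relevant ones thus form a set $F$ of $k(n-n')$ diagonals of the first kind. It is invariant under the rotation by $q$ steps, and contains no relevant diagonal of the special $n'$-gon.

Let $C$ be a $(k+1)$-crossing made of diagonals of $F$ and of diagonals between special vertices. We claim that $C\cap F=\varnothing$. Color red the non-special endpoints of $C$, and blue the special vertices that are not endpoints of $C$. Since $C$ has $2k+2\le n'$ endpoints, there are at least as many blue vertices as red ones.

Suppose that $[v,w]\in C\cap F$. The arc $(v,w]$ contains $k+1$ endpoints of $C$ and at most $k$ special vertices, hence more red vertices than blue ones. The same is then true of the arc $(v,v']$, where $v'$ is the last red vertex of $(v,w]$. As $v'$ is not special, it is the initial vertex of a diagonal of $C\cap F$, and we can iterate. The map $v\mapsto v'$ has a cycle, whose arcs cover every vertex of the polygon the same positive number of times. Summing over these arcs gives more red vertices than blue ones, a contradiction.

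The claim shows that $F$ is a face whose link contains $\Delta_{n',k}$. These two complexes are spheres of the same dimension, so they are equal. Now take the cone over a symmetric realization of $\Delta_{n,k}$, and quotient by the span of $F$. This gives a pointed cone with boundary complex $\Delta_{n',k}$, on which the rotation by $q$ steps acts linearly with finite order. Averaging a positive linear form gives an invariant cross-section, which is a symmetric realization.
\end{proof}

\section{Realization spaces}
\label{sec:spaces}

A labeled realization is determined, up to affine transformations, by its space of affine dependencies. The realization space $\cR(\Delta)$ of a simplicial sphere is in this way an open semialgebraic subset of a Grassmannian of the hyperplane $\sum_v x_v=0$ of $\R^V$. The automorphisms of $\Delta$ act on it by permuting coordinates. An automorphism fixes exactly the realizations in which it is induced by an affine map.

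\begin{lemma}
\label{lem:lefschetz}
If $\cR(\Delta)$ has the rational homology of a point, then each automorphism of $\Delta$ is induced by an affine map in some realization.
\end{lemma}

\begin{proof}
Embed the Grassmannian in a Euclidean space by orthogonal projection matrices, so that the automorphisms act by isometries. Let $\cR_r$ be the set of points of the Grassmannian at distance at least $r$ from the complement of $\cR(\Delta)$. For $r>0$ it is an invariant compact semialgebraic subset of $\cR(\Delta)$, hence a finite polyhedron. By Hardt's triviality theorem applied to the distance function, the inclusion $\cR_r\subseteq\cR(\Delta)$ is a homotopy equivalence for small $r$. See~\cite[Chapter~9]{BCR} for both facts. The Lefschetz fixed point theorem now gives each automorphism a fixed point in $\cR_r$.
\end{proof}

Theorem~\ref{thm:main}\,(iii) follows from Lemma~\ref{lem:lefschetz} and Proposition~\ref{prop:obstruction}. More generally, if $k\ge4$ and $2k+4$ divides $n$, then $\cR(\Delta_{n,k})$ is either empty or has nontrivial reduced rational homology.

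We finish with an infinite family. Let $\tau_0,\tau_1,\tau_2$ be the simple generators of type $D_3$, where $\tau_0$ and $\tau_1$ commute, and let $w_\circ$ be the longest element. The \defn{subword complex} $\mathcal{SC}(\mathrm Q,w_\circ)$ of a word $\mathrm Q$ containing a reduced expression of $w_\circ$ consists of the sets of positions whose complement still contains one. It is a sphere~\cite{KnutsonMiller}, and $\mathcal{SC}((\tau_0\tau_1\tau_2)^6,w_\circ)$ is $\Delta_{12,4}$, with the letters $\tau_2$ as the diameters~\cite{CLS}.

\begin{corollary}
For all $a,b\ge1$, the subword complex $\mathcal{SC}((\tau_0^a\tau_1^a\tau_2^b)^6,w_\circ)$ is polytopal, and its realization space is not contractible.
\end{corollary}

\begin{proof}
A reduced expression uses at most one letter from each block of repeated letters. So the vertices are $a$ copies of each short diagonal and $b$ copies of each diameter, and a minimal non-face consists of all copies of the diagonals of a $5$-crossing. Give each copy the vector $g_\eps$ of its diagonal. Then Lemma~\ref{lem:criterion}\,(b) applies with the same linear forms as before.

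Number the copies of each diagonal, and let the rotation preserve the numbers. The copies with number at least $2$ form an invariant face with link $\Delta_{12,4}$. As at the end of the proof of Proposition~\ref{prop:link}, a realization fixed by the rotation would give a symmetric realization of $\Delta_{12,4}$. We conclude by Proposition~\ref{prop:obstruction} and Lemma~\ref{lem:lefschetz}.
\end{proof}

\begin{remark}
The first simplicial polytope with a combinatorial symmetry that cannot be realized is due to J.~Bokowski, G.~Ewald and P.~Kleinschmidt~\cite{BEK}. The idea of deducing topology of the realization space from such a symmetry goes back to the study of their example~\cite{Mnev, BokowskiGuedes}. Non-realizable central symmetries were recently found among Bier spheres~\cite{HollebenYang}. Theorem~\ref{thm:main} shows that the phenomenon occurs for multiassociahedra, for their most natural symmetry. In particular, no construction that commutes with the rotation and applies to the regular polygon can realize all of them.
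\end{remark}

\end{document}
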